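\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ISP}{\mathsf{ISP}(\omega_2)}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[Guessing models and a large continuum]
{Guessing models and a large continuum without quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification:}
Primary 03E35; Secondary 03E40, 03E55.}

\thanks{\emph{Key words and phrases.} guessing model, side conditions,
strongly generic condition, approximation property.}

\begin{abstract}
We give a short and self-contained proof of the theorem of Cox and Krueger
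that the guessing model principle $\ISP$ puts no upper bound on the continuum.
The proof rests on a single amalgamation lemma and involves no quotient forcing.
We also give a short proof of their theorem on quotients of strongly proper
forcings.
\end{abstract}

\maketitle

Weiss's principle $\ISP$ transfers much of the combinatorics of a supercompact
cardinal to $\omega_2$ (\cite{weiss}). Viale and Weiss \cite{vw} expressed it
in terms of guessing models, derived it from PFA, and asked whether it decides
the size of the continuum. Cox and Krueger \cite{ck} showed that it does not.
Assuming that GCH holds, $\kappa$ is supercompact, and $\lambda \ge \kappa$ has
uncountable cofinality, they forced $\kappa = \omega_2$, $2^\omega = \lambda$,
and $\ISP$. Their proof combines a general theorem on quotients of strongly
proper forcings, the theory of adequate sets from \cite{adequate}, and the
lifting of a supercompactness embedding.

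Other routes are now known. Honzik, Lambie-Hanson, and Stejskalov\'a \cite{hls}
proved that $\ISP$ survives the addition of Cohen reals, so one may start from
any model of the principle, such as a model of PFA or Mitchell's model.
Jakob \cite[Section 6]{jakob} analyzes the quotients of a product of a
Mitchell forcing with Cohen forcing. Jakob and Krueger \cite[Section 9]{jk}
use products with a strongly proper collapse, over a ground model prepared by a
L\'evy collapse.

We prove the theorem directly, with GCH weakened to $\lambda^\omega = \lambda$
(Theorem \ref{main}). As in \cite{ck}, the forcing is the product of a collapse
with finite conditions and Cohen forcing. The collapse is defined by one
requirement on the intersection of two countable sets. One amalgamation lemma,
valid both for countable models and for the uncountable models given by
supercompactness, then yields properness, the chain condition, the value of the
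continuum, and an explicit guess for each approximated set. The argument needs
no comparison points, quotients, term forcings, intermediate models, or lifted
embeddings, and it quotes only textbook facts.

The ingredients have a history. Models as side conditions are due to
Todor\v{c}evi\'c \cite{todorcevic}. Our requirement on intersections is a
variant of one clause in the forcing of Mitchell \cite[Section 2]{mitchell2}
and Friedman \cite{friedman}; Mitchell \cite{mitchell0} already used a reduced
form of that forcing to obtain the tree property. The way we combine two
restriction maps in Proposition \ref{guess} descends from Mitchell's tidy
conditions \cite{mitchell2} and from \cite[Theorem 4.3]{ck}. Guessing a name in
the ground model is also the strategy of \cite{hls}, and Magidor models were
used with side conditions to produce guessing models by Mohammadpour and
Veli\v{c}kovi\'c \cite{mv}. What we contribute is the reduction of these ideas
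to the short argument below.

\bigskip

Section 1 collects definitions and standard facts.
Section 2 reproves the quotient theorem of \cite{ck}; it is not used afterwards.
Section 3 defines the forcing and proves the amalgamation lemma.
Section 4 shows that the forcing produces guessing models.

\section{Background}

We begin with the principle to be forced, in the form used in \cite{ck}.

\begin{definition}
A set $Y$ is \emph{$\omega_1$-guessing} if the following holds for every set of
ordinals $d \subseteq Y$ with $\sup(d) < \sup(Y \cap On)$: if $d \cap b \in Y$
for all countable $b \in Y$, then $d = d' \cap Y$ for some $d' \in Y$.

The principle $\ISP$ states that, for every large enough regular $\chi$, the
$\omega_1$-guessing sets $Y \prec H(\chi)$ with $Y \cap \omega_2 \in \omega_2$
form a stationary subset of $P_{\omega_2}(H(\chi))$.
\end{definition}

Recall that $S \subseteq P_{\omega_1}(X)$ is stationary iff for each
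$F : X^{<\omega} \to X$ some member of $S$ is closed under $F$, and that such
stationary sets project to subsets of $X$ and lift to supersets of $X$. If
$\omega_2 \subseteq X$, then $S \subseteq P_{\omega_2}(X)$ is stationary provided
that for each such $F$ some $Y \in S$ with $Y \cap \omega_2 \in \omega_2$ is
closed under $F$.

We use two facts about elementary substructures (\cite[Chapter III]{shelah}).
Let $\theta$ be regular, let $\q \in N \prec H(\theta)$ be a forcing poset, and
let $G$ be $\q$-generic over $V$. Then $G \in N[G] \prec H(\theta)^{V[G]}$. If
$G \cap N$ meets every dense set which lies in $N$, then $N[G] \cap V = N$.

Supercompactness enters only through the following form of a lemma of
Magidor \cite{magidor}.

\begin{lemma}\label{magidor}
Let $\kappa$ be supercompact, $\theta > \kappa$ regular, and $a \in H(\theta)$.
Then there is $W \prec H(\theta)$ with $a \in W$ and $|W| < \kappa$ such that:
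\begin{enumerate}
\item $W \cap V_\kappa = V_\alpha$ for some $\alpha < \kappa$ of uncountable
cofinality;
\item every countable subset of $W$ belongs to $W$;
\item if $y \in W$ and $z \subseteq y \cap W$, then $z = z' \cap W$ for some
$z' \subseteq y$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j : V \to V'$ have critical point $\kappa$, where $j(\kappa) > |H(\theta)|$
and $V'$ is closed under sequences of length $|H(\theta)|$. By elementarity it
is enough to check that $X := j[H(\theta)]$ is as required in $V'$ for
$j(\kappa)$, $j(\theta)$, and $j(a)$. We have
$j(a) \in X \prec j(H(\theta))$, $|X| < j(\kappa)$, and
$X \cap j(V_\kappa) = V_\kappa$. A countable subset of $X$ has the form
$j[c] = j(c)$ with $c \in H(\theta)$. For $y \in H(\theta)$, a subset of
$j(y) \cap X$ has the form $j[z] = j(z) \cap X$ with $z \subseteq y$.
\end{proof}

We call any such $W$ a \emph{Magidor model}.

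\section{Quotients and strongly generic conditions}

This section gives a short proof of \cite[Theorem 2.11 and Corollary 2.14]{ck}.
The saving comes from keeping the ground model sets $N$ as the witnesses for the
quotient, instead of passing to $N[G]$.

\begin{definition}
Let $\q$ be a forcing poset and $N$ a set. A \emph{reduct of $r \in \q$ to $N$}
is a condition $u \in N \cap \q$ all of whose extensions in $N \cap \q$ are
compatible with $r$. A condition $q$ is \emph{strongly $(N,\q)$-generic} if every
$r \le q$ has a reduct to $N$. It is \emph{universal} if it is also compatible
with every member of $N \cap \q$.
\end{definition}

A condition $r$ has no reduct exactly when the conditions incompatible with $r$
are dense in $N \cap \q$. So $q$ is strongly $(N,\q)$-generic iff every dense
subset of $N \cap \q$ is predense below $q$, which is the usual definition. We
say that $\q$ \emph{has universal strongly generic conditions on a stationary
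set} if there is such a condition for stationarily many $N \in P_{\omega_1}(X)$,
where $X \supseteq \q$. Only $N \cap \q$ matters, so the choice of $X$ is
irrelevant.

A suborder $\p$ of $\q$ is \emph{regular} if the inclusion preserves
incompatibility and maximal antichains. For a $\p$-generic filter $G$, the
quotient $\q / G$ consists of the conditions compatible with all members of $G$.
Every filter $H$ which is $\q/G$-generic over $V[G]$ is $\q$-generic over $V$,
and $V[G][H] = V[H]$ (\cite[Chapter VII, Exercises D3--D5]{kunen}).

\begin{thm}[Cox and Krueger]\label{quotient}
Suppose that compatible conditions in $\q$ have greatest lower bounds, and that
$\q$ has universal strongly generic conditions on a stationary set. Let $\p$ be
a regular suborder such that
\begin{itemize}
\item[$(*)$] if $x \in \p$ and $y, z \in \q$ are pairwise compatible, then $x$
is compatible with $y \wedge z$.
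\end{itemize}
Then for every $\p$-generic $G$, in $V[G]$ the poset $\q / G$ has universal
strongly generic conditions on a stationary set.
\end{thm}

\begin{proof}
In $V$, fix a stationary $S \subseteq P_{\omega_1}(\q)$ and a universal strongly
$(N,\q)$-generic condition $q_N$ for each $N \in S$. In $V[G]$, let
$\rr := \q / G$ and $S' := \{ N \in S : q_N \in \rr \}$. By $(*)$, members of
$\rr$ which are compatible in $\q$ are compatible in $\rr$.

Let $N \in S'$. Then $q_N$ is compatible in $\rr$ with every member of
$N \cap \rr$. Consider $r \le q_N$ in $\rr$. In $\q$, the reducts of $r$ to $N$
are predense below $r$, since they include the reducts of all extensions of $r$.
An $\rr$-generic filter containing $r$ is $\q$-generic, so it contains one of
them. This reduct lies in $\rr$, and hence is a reduct of $r$ in the sense of
$\rr$. So $q_N$ is a universal strongly $(N,\rr)$-generic condition.

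To see that $S'$ is stationary, let $F : \q^{<\omega} \to \q$ be in $V[G]$. Let
$H$ be $\rr$-generic over $V[G]$, and let $\dot F$ be a $\q$-name for a function
$\q^{<\omega} \to \q$ with $\dot F^H = F$. Given $p \in \q$, choose in $V$ a
countable elementary substructure of a large $H(\theta)$ which contains $p$,
$\q$, and $\dot F$, and whose intersection $N$ with $\q$ is in $S$. Then $q_N$ is
compatible with $p$. It forces that $N$ is closed under $\dot F$, because for
each $a \in N^{<\omega}$, densely many conditions of $N$ decide $\dot F(a)$ to be
a member of $N$. By density, $q_N \in H$ for some $N \in S$ which is closed under
$F$. As $H \subseteq \rr$, this $N$ is in $S'$.
\end{proof}

A forcing has the \emph{$\omega_1$-approximation property} if it adds no new
subset of the ground model whose intersections with the countable sets of the
ground model all lie in the ground model. The next argument is Mitchell's
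(\cite{mitchell1}).

\begin{corollary}
In Theorem \ref{quotient}, $\q / G$ has the $\omega_1$-approximation property in
$V[G]$.
\end{corollary}

\begin{proof}
Work in $V[G]$ with the poset $\q/G$, and suppose that $p$ forces that $\dot X$
is a counterexample. Take a countable $N \prec H(\theta)$ containing $\q/G$, $p$,
and $\dot X$ for which there is a universal strongly generic condition $q$. Let
$r \le p, q$ decide $\dot X \cap N$, and let $u$ be a reduct of $r$ to $N$. Since
$u$ is compatible with $p$, we may extend it in $N$ so that $u \le p$. As
$\dot X$ is forced to be new, by elementarity there are $x \in N$ and two
extensions of $u$ in $N$ which decide $x \in \dot X$ in opposite ways. Both are
compatible with $r$, which is impossible.
\end{proof}

\section{A collapse with finite conditions}

From now on $\kappa$ is supercompact and $\lambda \ge \kappa$ is a cardinal with
$\lambda^\omega = \lambda$. We define the forcing and determine its effect on
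cardinals.\footnote{Other strongly proper collapses of an inaccessible cardinal
to $\omega_2$ appear in \cite{mitchell0}, \cite{mitchell2}, \cite{neeman},
\cite[Section 6]{ck}, and \cite[Section 6]{jk}.}

\begin{definition}
A \emph{cut} of a set $x$ is a set $x \cap V_\beta$, where $\beta$ has
uncountable cofinality. A \emph{node} is a countable set $M \subseteq V_\kappa$
such that every cut of a countable element of $M$ belongs to $M$. Two nodes
\emph{cohere} if their intersection is a cut of one of them, and is a cut or an
element of the other.
\end{definition}

Every set is a cut of itself, a cut of a cut is a cut, and a cut of a node is a
node. When $\beta$ has uncountable cofinality, $V_\beta$ contains all of its
countable subsets. So for such $\beta$,
\begin{equation}\tag{$\dagger$}
\text{if $x$ is a countable element of a node $M$, then }
x \cap V_\beta \in M \cap V_\beta .
\end{equation}

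\begin{lemma}\label{cuts}
Let $K$, $L$, and $M$ be nodes, and let $M'$ be a cut of $M$.
\begin{enumerate}
\item If $K$ coheres with $M$, then $K$ coheres with $M'$.
\item If $K$ coheres with $M'$ and $K \cap M \subseteq M'$, then $K$ coheres
with $M$.
\item If $K \in L$, $K \subseteq L$, and $L \cap M$ is a cut of $L$, then $K$
coheres with $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M' = M \cap V_\beta$, so that $K \cap M' = (K \cap M) \cap V_\beta$. If
$K \cap M$ is a cut of $K$ or of $M$, then $K \cap M'$ is a cut of $K$ or of $M'$
respectively. By $(\dagger)$, the same is true with ``element'' in place of
``cut''.

(2) Here $K \cap M = K \cap M'$. Cuts of $M'$ are cuts of $M$, and elements of
$M'$ are elements of $M$.

(3) Let $L \cap M = L \cap V_\beta$. Then $K \cap M = K \cap V_\beta$ is a cut of
$K$, and by $(\dagger)$ it belongs to $L \cap V_\beta \subseteq M$.
\end{proof}

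\begin{definition}
Let $\q$ be the set of pairs $p = (A_p,s_p)$, where $A_p$ is a finite set of
pairwise coherent nodes and $s_p$ is a finite partial function from
$\lambda \times \omega$ to $2$. Let $q \le p$ if $A_p \subseteq A_q$ and
$s_p \subseteq s_q$.
\end{definition}

We write $p \cup q$ for the coordinatewise union, so $p$ and $q$ are compatible
iff $p \cup q \in \q$. Every node belongs to $V_\kappa$, and hence
$|\q| = \lambda$. Let $\theta > \lambda$ be any regular cardinal. By a
\emph{model} we mean an elementary substructure of $H(\theta)$ in $V$ which
contains $\kappa$, $\lambda$, and $\q$.

\begin{definition}
A model $N$ is \emph{active} in a condition $p$ if either $N$ is countable and
$N \cap V_\kappa \in A_p$, or $N$ is a Magidor model. For any model $N$, let
$$
p \res N := \bigl( \{ M \cap N : M \in A_p, \ M \cap N \text{ is a cut of $M$, and }
M \cap N \in N \}, \ s_p \cap N \bigr).
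$$
\end{definition}

By Lemma \ref{cuts}(1), a set of pairwise coherent nodes remains so when cuts of
its members are added. Hence $p \res N$ is a condition, and it is compatible with
every extension of $p$. It belongs to $N$, being a pair of finite subsets of $N$.
For a generic filter $G$ and compatible $p$ and $q$, we therefore have
\begin{equation}\tag{$\ddagger$}
p \in G \ \Rightarrow \ p \res N \in G,
\qquad \text{and} \qquad
(p \cup q) \res N = (p \res N) \cup (q \res N),
\end{equation}
the second statement being immediate from the definition.

\begin{lemma}[Amalgamation]\label{amalg}
If $N$ is active in $p$, then every $u \le p \res N$ in $N$ is compatible
with $p$.
\end{lemma}

\begin{proof}
Since $s_p \cap N \subseteq s_u \subseteq N$, the union $s_u \cup s_p$ is a
function. Let $K \in A_u$ and $M \in A_p$. Then $K \in N$, and $K \subseteq N$
because $K$ is countable.

Suppose first that $M \cap N$ is a cut of $M$ and belongs to $N$. Then
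$M \cap N \in A_u$, so it coheres with $K$. By Lemma \ref{cuts}(2), so does $M$.
This case always occurs when $N$ is a Magidor model, for then
$M \cap N = M \cap V_\alpha \in V_\alpha$, where $V_\alpha = N \cap V_\kappa$.

Otherwise $N$ is countable and $L := N \cap V_\kappa$ is in $A_p$. As $L$ coheres
with $M$ and the first case fails, $L \cap M$ is a cut of $L$. So $K$ coheres
with $M$ by Lemma \ref{cuts}(3).
\end{proof}

\begin{lemma}\label{generic}
Let $G$ be $\q$-generic over $V$, and let $N$ be a model.
\begin{enumerate}
\item If $N$ is active in $p$ and $D \in N$ is predense, then $D \cap N$ is
predense below $p$. So if also $p \in G$, then $N[G] \cap V = N$.
\item If $N$ is countable and $p \in N \cap \q$, then $N$ is active in some
extension of $p$. So each element of $H(\theta)^V$ lies in a countable model
which is active in a member of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
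(1) Let $r \le p$. By elementarity, some $u \le r \res N$ in $N$ extends a member
of $D \cap N$. Since $N$ is active in $r$, Lemma \ref{amalg} shows that $u$ is
compatible with $r$.

(2) Let $L := N \cap V_\kappa$. If $x \in L$ is countable, then $x \subseteq N$,
and each cut of $x$ other than $x$ has the form
$\{ z \in x : \mathrm{rank}(z) < \mathrm{rank}(y) \}$ for some $y \in x$. So $L$
is a node. Each $M \in A_p$ is both an element and a subset of $L$, and hence
coheres with $L$. Thus $(A_p \cup \{ L \},s_p)$ is a condition. The last
assertion follows by density.
\end{proof}

\begin{proposition}\label{cardinals}
The poset $\q$ is proper and $\kappa$-c.c., and it forces that
$\kappa = \omega_2$ and $2^\omega = \lambda$.
\end{proposition}

\begin{proof}
Lemma \ref{generic} gives properness. Given a maximal antichain $D$, take a
Magidor model $W$ with $D \in W$. As $W$ is active in every condition,
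$D \cap W$ is predense. So $D \subseteq W$ and $|D| < \kappa$.

Let $G$ be generic and $\mu < \kappa$. Consider the nodes which contain $\mu$ and
occur in members of $G$. They cover $\mu$ by Lemma \ref{generic}(2). If $K$ and
$M$ are two of them, with $K \cap M = K \cap V_\beta$ say, then $\mu < \beta$, and
so $K \cap \mu \subseteq M \cap \mu$. Thus $\mu$ is the union of a
$\subseteq$-chain of countable sets, which implies $|\mu| \le \omega_1$ in $V[G]$.
Hence $\kappa$ becomes $\omega_2$.

The second coordinates add $\lambda$ distinct reals. Conversely, let
$\dot x \in H(\theta)$ name a subset of $\omega$, and take a countable model $N$
which contains $\dot x$ and is active in a member of $G$. By
Lemma \ref{generic}(1), $\dot x^G$ is determined by $G$ and the countable set
$\{ (n,u) \in \omega \times (N \cap \q) : u \Vdash n \in \dot x \}$, which lies in
$V$. There are only $\lambda^\omega = \lambda$ such sets.
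\end{proof}

\section{The consistency result}

We now show that Magidor models become guessing models. The guess is built by
restricting conditions first to a countable model and then to the Magidor model.

\begin{proposition}\label{guess}
Let $G$ be $\q$-generic over $V$, let $W$ be a Magidor model, and let
$\eta \in W$ be an ordinal. Suppose that $d \subseteq W \cap \eta$ is in $V[G]$,
and that $d \cap b \in W[G]$ for every countable $b \subseteq \eta$ in $W$. Then
$d = d' \cap W$ for some $d' \subseteq \eta$ in $W[G]$.
\end{proposition}

\begin{proof}
Fix a name $\dot d \in H(\theta)$ for $d$, and note that $W \in H(\theta)$. By
Lemma \ref{generic}(2), take a countable model $N$ which contains $W$, $\eta$,
and $\dot d$ and is active in a member of $G$. By Lemma \ref{generic}(1),
$N[G] \cap V = N$ and $W[G] \cap V = W$.

The countable set $b := N \cap W \cap \eta$ belongs to $W$, so
$d \cap b = \sigma^G$ for some name $\sigma \in W$. Choose $r \in G$ such that $N$
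is active in $r$ and $r \Vdash \dot d \cap \check b = \sigma$. Define in $V$
$$
T := \{ (\xi,u) \in (W \cap \eta) \times \q :
u \le r \res N \text{ and } u \Vdash \xi \in \dot d \, \}.
$$
The set $T$ and the map $u \mapsto u \res W$ both belong to $N$. We claim that
\begin{equation}\label{formula}
d = \{ \xi : \text{there is $u$ with } (\xi,u) \in T \text{ and } u \res W \in G \}.
\end{equation}

Let $\xi \in d$. By $(\ddagger)$ we have $r \res N \in G$, so some
$u \le r \res N$ in $G$ forces $\xi \in \dot d$. Then $(\xi,u) \in T$, and
$u \res W \in G$ by $(\ddagger)$ again.

For the other inclusion, suppose that $(\xi,u) \in T$ and $u \res W \in G$, but
$\xi \notin d$. By the elementarity of $N[G]$, we may take $(\xi,u)$ in
$N[G] \cap V = N$. Then $\xi \in b$, and $v := u \cup r$ is a condition by
Lemma \ref{amalg} for $N$. This condition forces
$\xi \in \dot d \cap \check b = \sigma$. On the other hand, $\xi \notin \sigma^G$,
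and $(\ddagger)$ gives
$$
v \res W = (u \res W) \cup (r \res W) \in G .
$$
So some $w \le v \res W$ in $G$ forces $\xi \notin \sigma$. Since $\xi$, $\sigma$,
and $v \res W$ lie in $W$, we may take $w$ in $W[G] \cap V = W$. By
Lemma \ref{amalg} for $W$, the conditions $w$ and $v$ are compatible. This
contradiction proves \eqref{formula}.

Now $z := \{ (\xi, u \res W) : (\xi,u) \in T \}$ is a subset of
$(\eta \times \q) \cap W$ which lies in $V$. By Lemma \ref{magidor}(3),
$z = z' \cap W$ for some $z' \subseteq \eta \times \q$ in $W$. Let
$$
d' := \{ \xi : (\xi,w) \in z' \text{ for some } w \in G \},
$$
which is in $W[G]$. For $\xi \in d' \cap W$, a witness $w$ can be found in
$W[G] \cap V = W$, and then $(\xi,w) \in z$. So $d' \cap W = d$ by
\eqref{formula}.
\end{proof}

\begin{thm}\label{main}
Let $\kappa$ be supercompact, and let $\lambda \ge \kappa$ be a cardinal with
$\lambda^\omega = \lambda$. Then the proper, $\kappa$-c.c.\ poset $\q$ forces that
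$\kappa = \omega_2$, $2^\omega = \lambda$, and $\ISP$ holds.
\end{thm}

\begin{proof}
By Proposition \ref{cardinals}, only $\ISP$ remains. Let $G$ be generic, let
$\chi > \lambda$ be regular, let $X := H(\chi)^{V[G]}$, and let
$F : X^{<\omega} \to X$ be in $V[G]$. Take $\theta$ so large that $X$ and $F$ have
names in $H(\theta)$, and let $W$ be a Magidor model containing these names. Put
$Y := W[G] \cap X$.

Then $Y \prec X$, $Y$ is closed under $F$, and $|Y| < \kappa$. By
Lemma \ref{generic}(1), $Y \cap On = W \cap \chi$, and in particular
$Y \cap \kappa \in \kappa$. Finally, let $d \subseteq Y$ be a set of ordinals with
$\sup(d) < \sup(Y \cap On)$ such that $d \cap b \in Y$ for all countable
$b \in Y$. Choose $\eta \in W \cap \chi$ with $d \subseteq \eta$. Every subset of
$\eta$ in $W[G]$ belongs to $Y$. So Proposition \ref{guess} applies, and it gives
$d' \in Y$ with $d' \cap Y = d' \cap W = d$. Thus $Y$ is $\omega_1$-guessing.
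\end{proof}

Under GCH, every cardinal $\lambda$ of uncountable cofinality satisfies
$\lambda^\omega = \lambda$. So Theorem \ref{main} contains the full result of
\cite[Section 7]{ck}.

\end{document}
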